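# Eliciting pairwise comparisons with exactly three equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Feng and Yu showed how to elicit one unverifiable pairwise comparison from each agent. Under strong stochastic transitivity, their mechanism makes truth-telling the best *symmetric* equilibrium. We remove the restriction to symmetric equilibria and weaken the transitivity assumption.

On every connected assignment that they allow, we construct a prior-independent mechanism with exactly three equilibria: everyone tells the truth, everyone lies, or everyone tosses a fair coin. The first two pay each agent a positive amount and the third pays zero. No mechanism has fewer equilibria. The result holds for every exchangeable prior under which cyclic triples are rarer than for coin tosses, even if agents condition on the items they compare. For strategies that depend only on the signal, as in the original model, randomizing the assignment removes the exchangeability assumption.

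We also show that a connected assignment without repeated pairs supports a strongly truthful mechanism for these priors if and only if it is not a star.

## 1. Model and previous results

### The model

There are $m\ge3$ items and $n$ agents. A *comparison matrix* $Q$ is a skew-symmetric matrix indexed by the items, with entries in $[-1,1]$. A *prior* $P$ is a distribution on comparison matrices.

An *assignment* gives each agent $i$ an ordered pair $e_i$ of distinct items. Given $Q\sim P$, the agents observe independent signals $S_i\in\{\pm1\}$ with means $Q_{e_i}$.

The *comparison graph* $G$ is the multigraph on the assigned items with one edge per agent. It is a *star* if some item lies in every pair. The assignment is *admissible* if for every assigned pair $(a,b)$ there is an item $c$ such that $(c,a)$ and $(c,b)$ are both assigned.

A *mechanism* pays agent $i$ an amount $M_i(x)$ when the reports are $x\in\{\pm1\}^n$. It may depend on the assignment but not on $P$. Agents maximize expected payment and randomize independently. Agent $i$'s strategy is determined by the conditional mean of her report $X_i$:
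$$p_i(s)=\mathbb E[X_i\mid S_i=s]=\beta_i+\tau_i s,\qquad |\beta_i|+|\tau_i|\le1 .$$
The strategies $p_i(s)=s$, $-s$ and $0$ are called *truth*, *flip* and *coin*. We use the same names for the profiles in which everyone plays them. A strategy is *uninformed* if $\tau_i=0$.

"Equilibrium" means Bayesian Nash equilibrium, possibly mixed or asymmetric. In a *$\delta$-equilibrium*, no agent can gain more than $\delta$ by deviating after either signal.

A mechanism is *strongly truthful* on a class of priors if, for every prior in the class:

- truth is a strict equilibrium and pays each agent at least as much as flip; and
- truth pays each agent strictly more than every equilibrium other than truth and flip.

Except in Theorem 3, the assignment is fixed and public. Asymmetric profiles then include all behavior that depends on the items. An example is a *ranking profile*, in which the agents ignore their signals and report according to one agreed ranking.

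Suppose $Q$ has nonzero off-diagonal entries. It is *strongly*, *moderately* or *weakly stochastically transitive* (SST, MST, WST) if $Q_{ab},Q_{bc}>0$ implies, respectively,
$$Q_{ac}>\max(Q_{ab},Q_{bc}),\qquad Q_{ac}\ge\min(Q_{ab},Q_{bc}),\qquad Q_{ac}>0 .$$
A prior is *Bayesian SST* if $Q$ is almost surely SST and $\mathbb EQ=0$. A prior is *exchangeable* if it is invariant under relabeling the items. The Bradley–Terry–Luce, Thurstone and Mallows examples of [1] are both.

### Previous results

The main theorem of Chen, Feng and Yu [1, Theorem 1] concerns the *bonus-penalty payment* $x_i(x_j-x_k)$, where $e_i=(a,b)$, $e_j=(c,b)$ and $e_k=(c,a)$. For every admissible assignment and Bayesian SST prior, truth is a strict equilibrium and pays at least as much as every **symmetric** equilibrium. They leave asymmetric equilibria open. They also show that this particular payment can fail under WST.

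The restriction to symmetric equilibria matters. For every admissible assignment and every exchangeable Bayesian SST prior, their mechanism has an uninformed equilibrium whose total payment exceeds that of truth (Remark 6).

Chen, Feng, Schoenebeck and Yu [2] recently analyzed a Kendall tau agreement mechanism for exchangeable priors. It handles heterogeneous agents, and also richer signals and reports, which we do not treat. However, each scored pair must be seen by more than one agent. Strong truthfulness is proved only over "index-equivariant" profiles, which excludes ranking profiles by assumption.

For a single binary question with a *known* prior, Jurca and Faltings [3] design payments against pure collusive equilibria, and Kong, Schoenebeck and Ligett [4] make truth the best of all equilibria. The prior-independent strongly truthful mechanisms of [5, 6] use several identically distributed tasks and assume that an agent uses the same strategy on each.

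## 2. New results

Let $\Gamma(Q)$ be the average of $Q_{ab}Q_{ac}$ over ordered triples of distinct items. Put
$$\gamma=\mathbb E\,\Gamma(Q),\qquad \mathcal P=\{\text{exchangeable priors with }\gamma>0\}.$$
Three independent comparisons on a random triple of items form a cycle with probability $(1-3\gamma)/4$. So $\gamma>0$ says that the circular triads of Kendall and Babington Smith [7] are rarer than they are for coin tosses.

Every MST prior, and hence every SST prior, has $\gamma>0$ (Lemma 5). Transitivity is not necessary. Suppose $Q_{ab}=q(\theta_a,\theta_b)$ for i.i.d. features $\theta_a$ and any antisymmetric function $q$. Then $\gamma=\mathbb E\big[\mathbb E[Q_{ab}\mid\theta_a]^2\big]$, which is positive unless almost every feature wins exactly half of its comparisons.

**Theorem 1 (exactly three equilibria).** Suppose the assignment is admissible and $G$ is connected. More generally, suppose $G$ has a closed trail of odd length that contains an endpoint of every edge. Then the agents can be numbered cyclically, and signs $\varepsilon_i$ chosen, so that the mechanism
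$$M_i(x)=\varepsilon_i\,x_i\,x_{i+1}$$
has the following properties for every $P\in\mathcal P$.

- **(a)** Its equilibria are exactly truth, flip and coin. Truth and flip are strict and give the same payments, at least $\gamma$ to each agent. Coin pays zero.
- **(b)** If $0\le\delta\le\gamma^2/4$, every $\delta$-equilibrium is within $2\delta/\gamma$ of one of these three profiles, in the norm $\max_{i,s}|p_i(s)|$.

The bound in (b) does not depend on the number of agents or items. For a disconnected admissible assignment, the theorem applies to each component separately.

**Theorem 2 (which assignments work).** Suppose $G$ is connected.

- **(a)** If $G$ is not a star, there is a mechanism with the following property for every $P\in\mathcal P$. Truth and flip are strict equilibria paying each agent $\gamma$, and every other equilibrium pays each agent exactly zero.
- **(b)** If $G$ is a star without repeated pairs, no mechanism is strongly truthful on $\mathcal P$.

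Here and below, "repeated" refers to unordered pairs. In [1], a general assignment is made admissible by enlarging it up to sixfold. Theorem 2(a) needs no extra comparisons, and works even for a path through $m\ge4$ items.

Exchangeability is stronger than the condition $\mathbb EQ=0$ used in [1]. The next theorem covers every prior of [1], and part (a) also drops $\mathbb EQ=0$.

**Theorem 3 (arbitrary priors).** Let strategies be random maps from signal to report, as in [1], possibly different for different agents. Allow the designer to randomize the assignment privately.

- **(a)** Permute the items uniformly at random and, with probability $1/2$, reverse all pairs. Then Theorems 1 and 2(a) hold for *every* prior with $\gamma>0$. For a Bayesian SST prior and the mechanism of Theorem 1, truth remains strict even against deviations that depend on the agent's own pair.
- **(b)** Alternatively, keep exactly the pairs of an admissible assignment and match the agents to them uniformly at random. Then the bonus-penalty payment is strongly truthful on Bayesian SST priors.

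**Theorem 4 (limits).** Fix a public assignment and any mechanism.

- **(a)** If truth is an equilibrium for all exchangeable Bayesian SST priors, then so are flip and coin.
- **(b)** Suppose no pair is repeated. If truth is strict for every prior in $\mathcal P$, then it is strict for no other exchangeable prior.
- **(c)** Suppose no pair is repeated. Then truth is not a strict equilibrium for some exchangeable WST prior.
- **(d)** If truth is an equilibrium for all Bayesian SST priors, then every ranking profile is an equilibrium. If, in addition, the payments are polynomials of degree at most two, the mechanism is not strongly truthful on Bayesian SST priors.

Thus the equilibrium set in Theorem 1 is the smallest possible. Without repeated pairs, the class $\mathcal P$ is maximal among exchangeable priors, and MST cannot be weakened to WST. For a public assignment, exchangeability in Theorem 1 cannot be weakened to $\mathbb EQ=0$.

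## 3. Correlations between comparisons

For an item $a$ in $e_i$, let $o(i,a)=1$ if $a$ is listed first and $o(i,a)=-1$ otherwise. If $e_i$ and $e_j$ share an item $a$, put
$$\sigma_{ij}=o(i,a)\,o(j,a).$$
When they share both items, either choice of $a$ gives the same sign. Let $K(Q)$ be the average of $Q_{ab}^2$ over distinct $a,b$.

**Lemma 5.**

1. Every prior has $\gamma\le1/3$.
2. If $Q$ is MST, then $\Gamma(Q)>0$. If $Q$ is SST, then also $\Gamma(Q)<1/3$ and
$$Q_{ab}(Q_{cb}-Q_{ca})>0\quad\text{for all distinct }a,b,c. \tag{1}$$
3. Suppose the prior is exchangeable and $i\ne j$. Then $\mathbb ES_i=0$. If $e_i$ and $e_j$ are disjoint, $\mathbb ES_iS_j=0$. If they share exactly one item, $\sigma_{ij}\mathbb ES_iS_j=\gamma$. If they share both items, $\sigma_{ij}\mathbb ES_iS_j\ge2\gamma$.

Inequality (1) is from [1].

*Proof.* 1. Independent comparisons $Y_1,Y_2,Y_3$ of $(a,b),(b,c),(c,a)$ form a cycle exactly when they are all equal. The indicator of this event is $(1+Y_1Y_2+Y_2Y_3+Y_3Y_1)/4$. For a random triple its mean is $(1-3\gamma)/4$, which must be nonnegative.

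2. Label any triple so that $x=Q_{ab}$, $y=Q_{bc}$ and $z=Q_{ac}$ are positive. The terms of $\Gamma$ on this triple have average $(xz+yz-xy)/3$. Under MST,
$$z(x+y)>\min(x,y)\max(x,y)=xy.$$
Under SST, $xz+yz-xy=z^2-(z-x)(z-y)<1$. The left side of (1) takes the values $x(z-y)$, $y(z-x)$ and $z(x+y)$ on this triple, and all are positive under SST.

3. Conditional independence gives $\mathbb ES_iS_j=\mathbb EQ_{e_i}Q_{e_j}$. Exchanging the two items of $e_i$ negates $Q_{e_i}$ and fixes the entry of any disjoint pair. This proves the two vanishing statements. Exchangeability gives $\mathbb EQ_{ab}Q_{ac}=\gamma$ for every triple. Finally,
$$0\le\mathbb E(Q_{ab}+Q_{bc}+Q_{ca})^2=3\,\mathbb EQ_{ab}^2-6\gamma .\qquad\blacksquare$$

Given a ranking with rank function $r$, define
$$R_{ab}=\operatorname{sign}(r(b)-r(a)),\qquad L_{ab}=\frac{r(b)-r(a)}m .$$
We call $R$ a *ranking matrix*. For $0<t\le1$, the matrix $(1-t)R+tL$ is SST. Hence every ranking matrix is a limit of SST matrices. Also $K(R)=1$ and $\Gamma(R)=1/3$.

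**Remark 6.** Taking limits in (1) gives $R_{ab}(R_{cb}-R_{ca})\ge0$. So every ranking profile is an equilibrium of the bonus-penalty payment. Averaged over all rankings, each agent receives $2/3$, so some ranking yields a total of at least $2n/3$. Under an exchangeable Bayesian SST prior, truth yields only $2\gamma n<2n/3$.

## 4. Proof of Theorem 1

Consider three agents with pairs $(a,b),(b,c),(c,a)$. Their signals are pairwise negatively correlated, so it is truthful to pay each agent for disagreeing with the next. But three constant reports cannot all disagree. On uninformed strategies, this is Jordan's three-player matching pennies game [8]. We first solve the corresponding Bayesian game on a cycle of any length, and then find such a cycle in the assignment.

### 4.1 The game on a cycle

**Lemma 7.** Let $S_1,\dots,S_n$ be nonconstant $\pm1$ signals, indexed modulo $n\ge2$. Suppose that $\eta>0$ and the signs $\varepsilon_i$ satisfy
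$$\prod_i\varepsilon_i=-1,\qquad \Pr[S_{i+1}=\varepsilon_is\mid S_i=s]\ge\frac{1+\eta}2\quad\text{for all }i,s .$$
Pay agent $i$ the amount $\varepsilon_ix_ix_{i+1}$. Then truth and flip are strict equilibria with the same payments, at least $\eta$ to each agent, and coin is an equilibrium paying zero. For $0\le\delta\le\eta^2/4$, every $\delta$-equilibrium is within $2\delta/\eta$ of one of these three.

*Proof.* Let $g_i(s)=\mathbb E[\varepsilon_iX_{i+1}\mid S_i=s]$. After signal $s$, agent $i$ earns $p_i(s)g_i(s)$. For some $\alpha=\alpha_{i,s}\ge(1+\eta)/2$,
$$\varepsilon_i\,g_i(\varepsilon_is)=\alpha\,p_{i+1}(s)+(1-\alpha)\,p_{i+1}(-s). \tag{2}$$
Under truth, (2) gives $s\,g_i(s)\ge\eta$ for both $s$. Under flip, $g_i$ is negated. Under coin, $g_i=0$. This proves the claims about the three profiles.

Now consider a $\delta$-equilibrium, so that
$$|g_i(s)|-p_i(s)g_i(s)\le\delta\quad\text{for all }i,s. \tag{3}$$
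For $s,t\in\{\pm1\}$, call the triple $(i,s,t)$ *firm* if $t\,p_i(s)\ge1-\eta/2$.

*Case 1: some triple is firm.* If $(i+1,s,t)$ is firm, then (2) gives
$$\varepsilon_it\,g_i(\varepsilon_is)\ge\alpha(1-\eta/2)-(1-\alpha)\ge\eta/2 .$$
By (3),
$$\varepsilon_it\,p_i(\varepsilon_is)\ge1-2\delta/\eta\ge1-\eta/2. \tag{4}$$
So $(i,\varepsilon_is,\varepsilon_it)$ is firm as well.

Repeat this step backwards around the cycle. The product $\omega=st$ is preserved. Since $\prod_i\varepsilon_i=-1$, one full lap changes $(s,t)$ to $(-s,-t)$. Two laps therefore reach both signals of every agent. By (4), $\omega s\,p_j(s)\ge1-2\delta/\eta$ for all $j$ and $s$. The profile is within $2\delta/\eta$ of truth if $\omega=1$, and of flip if $\omega=-1$.

*Case 2: no triple is firm.* Write $\|\cdot\|$ for the maximum absolute value over agents and signals. Then $\|p\|<1-\eta/2$. Applying (2) at an entry with $|p_{i+1}(s)|=\|p\|$ gives $\|g\|\ge\eta\|p\|$. Inequality (3) gives $\|g\|(1-\|p\|)\le\delta$. Hence
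$$\eta\,\|p\|\,(1-\|p\|)\le\delta .$$
Since $1-\|p\|>\eta/2$, we get $\|p\|\le2\delta/\eta^2\le1/2$. The same inequality then gives $\|p\|\le2\delta/\eta$. $\blacksquare$

### 4.2 Ordering the agents

A *closed trail* is a closed walk that repeats no edge. The next lemma is the Harary–Nash-Williams construction of Hamilton cycles in line graphs [9], with the signs tracked.

**Lemma 8.** Suppose $G$ has an odd closed trail containing an endpoint of every edge. Then the agents have a cyclic numbering in which consecutive agents share an item and $\prod_i\sigma_{i,i+1}=-1$.

*Proof.* Write the trail as $v_0,f_1,v_1,\dots,f_\ell,v_\ell=v_0$. Attach each edge off the trail to one index $k\in\{1,\dots,\ell\}$ such that $v_k$ is an endpoint of that edge. List $f_1$, then the edges attached to $1$, then $f_2$, then the edges attached to $2$, and so on.

Consecutive edges from $f_k$ to $f_{k+1}$ (indices modulo $\ell$) share $v_k$. Use this item to compute their sign $\sigma$. In the product of all the signs, an edge $f$ attached to $k$ contributes $o(f,v_k)^2=1$. A trail edge contributes $o(f_k,v_{k-1})\,o(f_k,v_k)=-1$. The product is $(-1)^\ell=-1$. $\blacksquare$

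A connected graph in which every edge lies in a triangle has a spanning closed trail [10]. We need to control the parity as well.

**Lemma 9.** If the assignment is admissible and $G$ is connected, then $G$ has an odd closed trail that misses at most one vertex.

*Proof.* By admissibility, every edge lies in a triangle. In particular, odd closed trails exist.

Let $T$ be any closed trail that misses a vertex. Take any edge $vw$ with $v$ on $T$ and $w$ off $T$, and any triangle $vwu$ containing it. If the triangle's edge $uv$ belongs to $T$, replace it by the path $u,w,v$. Otherwise, insert the whole triangle at $v$. Either way we obtain a closed trail of the opposite parity, with vertex set $V(T)\cup\{u,w\}$. Call it an *extension* of $T$.

Now choose an odd closed trail $T$ that misses as few vertices as possible, and suppose it misses at least two. Every extension of $T$ must be spanning, since otherwise a second extension would give a better odd trail. So $T$ misses exactly two vertices $u,w$, and every triangle containing an edge between $V(T)$ and $\{u,w\}$ contains both $u$ and $w$. Consequently, a vertex of $T$ adjacent to one of $u,w$ is adjacent to both.

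If there were two such vertices $v,v'$, inserting the 4-cycle $v,u,v',w,v$ would give a spanning odd trail. So there is exactly one, say $v$. The edge $vw$ has no parallel edge, since inserting the 2-cycle $v,w,v$ would also improve $T$.

Any two of $u,v,w$ now have the third as their only common neighbor. Admissibility, applied to an assigned pair on $\{u,v\}$, shows that $(w,u)$ and $(w,v)$ are assigned. Applied to $(w,u)$, it shows that $(v,w)$ is assigned. So $vw$ has a parallel edge, a contradiction. $\blacksquare$

*Proof of Theorem 1.* A trail that misses at most one vertex contains an endpoint of every edge. By Lemma 9, we may therefore number the agents as in Lemma 8 and set $\varepsilon_i=\sigma_{i,i+1}$. By Lemma 5, the signals have mean zero and
$$\Pr[S_{i+1}=\varepsilon_is\mid S_i=s]=\frac{1+\varepsilon_i\mathbb ES_iS_{i+1}}2\ge\frac{1+\gamma}2 .$$
Apply Lemma 7 with $\eta=\gamma$. Taking $\delta=0$ gives part (a). $\blacksquare$

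**Remark 10.** The same mechanism has exactly three equilibria in three further situations.

- *Risk attitudes.* Each payment takes only two values, so the equilibria are the same for all strictly increasing utility functions.
- *Approximate exchangeability.* The hypothesis of Lemma 7, with a smaller $\eta$, survives small changes in the joint laws of consecutive signals.
- *Heterogeneous agents.* Give each agent her own matrix. Assume the matrices are SST, have the same signs, and have a joint law invariant under relabeling the items. Signals then have mean zero, and two agents with the same pair have $\sigma_{ij}\mathbb ES_iS_j>0$. For two agents sharing one item, in the notation of Lemma 5,
$$6\,\sigma_{ij}\mathbb ES_iS_j=\mathbb E\big[x(z'-y')+x'(z-y)+yz'+y'z\big]>0 .$$
So Lemma 7 applies with some $\eta>0$.

## 5. Proof of Theorem 2(a)

We choose three *core* agents, whose payments depend only on their own three reports. We then attach the other agents by transfers that cancel in the total.

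### 5.1 Best responses

All payments will have the form $M_i=x_i\sum_{j\ne i}W_{ij}x_j$. Signals have mean zero, so
$$\mathbb EX_iX_j=\beta_i\beta_j+\tau_i\tau_j\,\mathbb ES_iS_j. \tag{5}$$
Agent $i$ therefore earns $\beta_iu_i+\tau_iv_i$, where
$$u_i=\sum_{j\neq i}W_{ij}\beta_j,\qquad v_i=\sum_{j\neq i}W_{ij}\tau_j\,\mathbb ES_iS_j .$$
She maximizes over $|\beta_i|+|\tau_i|\le1$. Hence the following hold in every equilibrium.

- **(B1)** Her payment is $\max(|u_i|,|v_i|)\ge0$, and $\beta_iu_i\ge0$.
- **(B2)** If $|u_i|>|v_i|$, then $\beta_i=\operatorname{sign}u_i$.
- **(B3)** If $\beta_i>0$, then $u_i\ge|v_i|$.
- **(B4)** If $\beta_iu_i=0$ and $v_i\ne0$, then $(\beta_i,\tau_i)=(0,\operatorname{sign}v_i)$.

### 5.2 The core

We find agents $1,2,3$ and a tree $T\subseteq G$ that contains the edges of agents $1$ and $2$, omits the edge of agent $3$, and misses at most one vertex. In the core game, truth and flip will be strict equilibria paying each agent $\gamma$. We will also have:

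> **(C)** In every other equilibrium of the core game, agents $1$ and $2$ play coin and all three agents earn zero.

If $G$ contains a triangle, let its three edges be the core and use the mechanism of Theorem 1 on them. Let $T$ be a spanning tree containing the first two edges.

Otherwise, take any spanning tree. It is not a star: an edge between two of its leaves would create a triangle, and without such an edge $G$ would be a star. So a longest path in the tree has at least three edges. Let agents $1,2,3$ hold its last three edges, in order. Edge $3$ ends in a leaf, and we delete this leaf to obtain $T$.

Reversing an agent's pair, while negating her signal and report, preserves truth, flip and coin. So we may assume $\sigma_{12}=\sigma_{23}=1$. Define
$$M_1=x_1(x_2-2x_3),\qquad M_2=x_2x_1,\qquad M_3=x_3(x_1+x_2).$$
The pairs $e_1$ and $e_3$ are disjoint, so Lemma 5 gives
$$(u_1,v_1)=(\beta_2-2\beta_3,\ \gamma\tau_2),\quad (u_2,v_2)=(\beta_1,\ \gamma\tau_1),\quad (u_3,v_3)=(\beta_1+\beta_2,\ \gamma\tau_2).$$
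Thus truth and flip are strict equilibria paying each agent $\gamma$.

Consider any equilibrium, and suppose $\beta_1>0$. By (B1), $\beta_2\ge0$. Hence $u_3>0$ and $\beta_3\ge0$. By (B3), $\beta_2\ge u_1\ge\gamma|\tau_2|$, so $u_3>|v_3|$. Now (B2) gives $\beta_3=1$. Then $u_1<0$, contradicting (B3). Negating every $\beta_i$ preserves equilibria, so $\beta_1<0$ is also impossible. Therefore $\beta_1=0$.

If $\tau_1\ne0$, apply (B4) to agents $2$, $3$ and $1$ in that order. All three play $(0,\operatorname{sign}\tau_1)$, which is truth or flip.

If $\tau_1=0$, agent $1$ earns zero, so (B1) gives $\tau_2=0$ and $\beta_2=2\beta_3$. If $\beta_2\ne0$, then (B2) would give $|\beta_3|=1$ and hence $|\beta_2|=2$, which is impossible. So $\beta_2=\beta_3=0$. Every $u_i$ and $v_i$ vanishes, which proves (C).

### 5.3 The remaining agents

Call two agents *linked* if their pairs share exactly one item. The edges of $T$ are connected under this relation. Every assigned pair contains some but not all vertices of $T$, because $T$ has at least three vertices and misses at most one. Since $T$ is connected, every agent is linked to an edge of $T$.

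We can therefore arrange all agents other than $3$ in a forest with roots $1$ and $2$, such that each non-core agent $j$ is linked to her parent $\pi(j)$. Let $w_j$ be the number of descendants of $j$, including $j$. Pay each non-core agent
$$M_j=w_j\,\sigma_{j,\pi(j)}\,x_jx_{\pi(j)}-\sum_{k:\,\pi(k)=j}w_k\,\sigma_{jk}\,x_jx_k .$$
The core payments are unchanged. Terms involving two non-core agents cancel in the total, giving the polynomial identity
$$\sum_{j\text{ non-core}}M_j=\sum_{j:\,\pi(j)\in\{1,2\}}w_j\,\sigma_{j,\pi(j)}\,x_jx_{\pi(j)}. \tag{6}$$
Also,
$$v_j=\gamma\Big(w_j\tau_{\pi(j)}-\sum_{k:\,\pi(k)=j}w_k\tau_k\Big),\qquad \sum_{k:\,\pi(k)=j}w_k=w_j-1. \tag{7}$$
Under truth, $(u_j,v_j)=(0,\gamma)$. Under flip, $(u_j,v_j)=(0,-\gamma)$. So both are strict equilibria paying everyone $\gamma$.

Now take any equilibrium. It restricts to an equilibrium of the core game, so $\beta_1=\beta_2=0$. Evaluating (6) at $x=\beta$ gives $\sum_{j\text{ non-core}}\beta_ju_j=0$. Each term is nonnegative by (B1), so each is zero.

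Suppose the core plays truth ($t=1$) or flip ($t=-1$). If $\tau_{\pi(j)}=t$, then (7) gives $tv_j\ge\gamma$, whatever the children of $j$ do. By (B4), $(\beta_j,\tau_j)=(0,t)$. Induction down the forest shows that the whole profile is truth or flip.

Otherwise, (C) says that the roots play coin and the core earns zero. By (6), the expected non-core payments sum to zero. Each is nonnegative by (B1), so each is zero. $\blacksquare$

## 6. Proof of Theorem 3

**(a)** Let $\rho$ be the random permutation, and let $\xi=-1$ if the pairs are reversed and $\xi=1$ otherwise. Compute the payments from the original assignment. The signals are distributed as for the original assignment with the matrix
$$Q'_{ab}=\xi\,Q_{\rho(a)\rho(b)}.$$
The law of $Q'$ is exchangeable, and $\Gamma(Q')=\Gamma(Q)$. So Theorems 1 and 2(a) apply.

For the last claim, condition on agent $i$ being shown $(a,b)$. This event is independent of $(Q,\xi)$. Let $Z$ be the conditional mean of $\varepsilon_iS_{i+1}$ given this event and $Q$.

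If agent $i+1$ has the same two items, then $Z=Q_{ab}$. Otherwise, the shared item is $a$ or $b$ with probability $1/2$ each, and the other item $c$ of agent $i+1$ is uniform among the remaining items. In that case $Z$ is the average over $c$ of $(Q_{cb}-Q_{ca})/2$.

For a Bayesian SST prior, both cases give $\mathbb EZ=0$ and $\mathbb E[Q_{ab}Z]>0$, using (1) in the second. After signal $s$, reporting $s$ earns
$$\mathbb E[(1+sQ_{ab})\,sZ]=\mathbb E[Q_{ab}Z]>0,$$
and reporting $-s$ earns the negative of this amount.

**(b)** Let $\Delta$ be the truthful expected bonus-penalty payment, averaged over the $n$ assigned pairs. By (1), $\Delta>0$. Given the position of agent $i$ in the assignment, her bonus peer and her penalty peer are each uniform among the other agents. The $\beta$-terms in (5) therefore cancel, and she earns
$$\frac{\Delta}{n-1}\,\tau_i\sum_{j\ne i}\tau_j .$$
So truth and flip are strict equilibria paying $\Delta$.

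In any equilibrium this payment is nonnegative, so $\tau_i\sum_j\tau_j\ge\tau_i^2$ for every $i$. Hence all nonzero $\tau_i$ have the same sign $t$. If some $\tau_i$ is nonzero, every other agent's unique best response is $\tau_j=t$, and then so is agent $i$'s. If every $\tau_i$ is zero, everyone earns zero. $\blacksquare$

## 7. Proofs of Theorems 4 and 2(b)

Write each payment as a multilinear polynomial,
$$M_i(x)=x_iD_i(x_{-i})+N_i(x_{-i}),$$
and let $F=\sum_iM_i$. We write $D_i(Q)$ and $F(Q)$ for the values at $x_j=Q_{e_j}$. By conditional independence, the expected total payment under truth is $\mathbb EF(Q)$. Likewise, truth is an equilibrium exactly when
$$\mathbb E\big[(s+Q_{e_i})D_i(Q)\big]\ge0\quad\text{for all }i\text{ and }s=\pm1. \tag{8}$$
Put $h_i(Q)=Q_{e_i}D_i(Q)$. If truth is strict, summing over $s$ gives $\mathbb Eh_i(Q)>0$. If no pair is repeated, $h_i$ is multilinear in the $\binom m2$ independent entries of $Q$ and has no constant term.

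For a polynomial $h(Q)$, let $\bar h$ be its average over all relabelings of the items. Then $\mathbb Eh=\mathbb E\bar h$ for every exchangeable prior. Note also that whether an uninformed profile is an equilibrium does not depend on the prior.

**Lemma 11.** Suppose $h$ is multilinear, $h(0)=0$, and $\mathbb E_Ph>0$ for every $P\in\mathcal P$. Then $\bar h=\lambda\Gamma$ for some $\lambda>0$.

*Proof.* Let $U$ be uniform on the comparison matrices whose off-diagonal entries are $\pm1$. In $L^2(U)$, write $\bar h=\lambda\Gamma+\phi$ with $\phi$ orthogonal to $\Gamma$. Both $\Gamma$ and $\phi$ are multilinear, invariant under relabeling, and of mean zero under $U$.

Suppose $\phi\ne0$. Choose $\zeta>0$ with $\zeta\lambda\|\Gamma\|_2^2<\|\phi\|_2^2$. For small $t>0$, the density $1+t(\zeta\Gamma-\phi)$ with respect to $U$ defines an exchangeable prior. For this prior,
$$\gamma=t\zeta\|\Gamma\|_2^2>0,\qquad \mathbb Eh=t\big(\zeta\lambda\|\Gamma\|_2^2-\|\phi\|_2^2\big)<0,$$
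a contradiction. So $\phi$ vanishes on the support of $U$, and hence as a multilinear polynomial. Evaluating at any prior in $\mathcal P$ gives $\lambda>0$. $\blacksquare$

**Proof of Theorem 4(a).** The exchangeable Bayesian SST priors are closed under $Q\mapsto-Q$, and under $Q\mapsto tQ$ for $0<t\le1$. The equilibrium conditions for flip are those for truth under the negated prior, so flip is an equilibrium. Letting $t\to0$ in (8) gives $sD_i(0)\ge0$ for both signs $s$. Thus $D_i(0)=0$ for every $i$, and coin is an equilibrium. $\blacksquare$

**Proof of Theorem 4(b).** By Lemma 11, $\mathbb Eh_i=\lambda_i\gamma$ for every exchangeable prior, with $\lambda_i>0$. Strictness therefore requires $\gamma>0$. $\blacksquare$

**Proof of Theorem 4(c).** Suppose truth is strict for every exchangeable WST prior. Taking the uniform distribution on the relabelings of one matrix shows that $\bar h_1(Q)>0$ for every WST matrix $Q$.

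Among the monomials of $\bar h_1$ with nonzero coefficient, choose one whose set $I$ of pairs is minimal under inclusion. There is no constant term, so $I$ contains some pair $\{a,b\}$. Take two rankings that differ only by exchanging $a$ and $b$ in adjacent positions. In both ranking matrices, multiply the entries outside $I$ by $t\in(0,1]$. Both matrices remain WST.

As $t\to0$, only the monomial indexed by $I$ survives. The two limiting values of $\bar h_1$ are therefore nonzero and opposite in sign. But both are limits of positive numbers, a contradiction. $\blacksquare$

**Proof of Theorem 4(d).** For any SST matrix $Q$, the uniform prior on $\{Q,-Q\}$ is Bayesian SST. Let $Q$ tend to a ranking matrix $R$, and take $s=R_{e_i}$ in (8). The limit is $R_{e_i}D_i(R)\ge0$. So every ranking profile is an equilibrium.

Now suppose that $F$ has degree at most two and the mechanism is strongly truthful. Let $h(Q)$ be the homogeneous quadratic part of $F(Q)$. Under the prior above, truth pays $F(0)+h(Q)$ in total. Coin, which is an equilibrium by (a), pays $F(0)$. The ranking profiles $R$ and $-R$ pay $F(0)+h(R)$ on average. Hence
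$$h(Q)>0\quad\text{and}\quad h(Q)>h(R)$$
for every SST matrix $Q$ and every ranking matrix $R$. Letting $Q\to R$ in the first inequality and $Q\to0$ in the second gives $h(R)=0$.

Averaging a quadratic monomial over relabelings gives $\pm K$, $\pm\Gamma$ or $0$. Since $K(R)=1$ and $\Gamma(R)=1/3$, it follows that $\bar h=\mu(K-3\Gamma)$ for some $\mu$. Also, $\bar h$ is positive on SST matrices.

The SST matrix $L$ of Section 3 satisfies $L_{ab}+L_{bc}+L_{ca}=0$. Squaring and averaging gives $K(L)=2\Gamma(L)>0$. So $\bar h(L)>0$ forces $\mu<0$.

Let $J$ have $J_{ab}=1=-J_{ba}$ for the top item $a$ and bottom item $b$ of $L$, and zeros elsewhere. It is the limit as $t\to0$ of the SST matrices $(1-t)J+tL$, so $\bar h(J)\ge0$. But $\Gamma(J)=0$ gives $\bar h(J)=\mu K(J)<0$, a contradiction. $\blacksquare$

**Proof of Theorem 2(b).** After reversing pairs if necessary, write $e_i=(a,b_i)$ with the $b_i$ distinct. Suppose a mechanism is strongly truthful on $\mathcal P$. By Theorem 4(a), coin is an equilibrium and $D_i(0)=0$. Lemma 11 therefore applies to each $h_i$ and to $F-F(0)$.

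Let $h$ be one of these polynomials. Viewing it as a polynomial in $x_1,\dots,x_n$, let $H_k$ be the sum of its coefficients of degree $k$. Then
$$\bar h=\sum_{k=1}^nH_k\Psi_k,$$
where $\Psi_k(Q)$ is the average of $Q_{ab_1}\cdots Q_{ab_k}$ over relabelings. Here $\Psi_k$ is homogeneous of degree $k$, with $\Psi_1=0$ and $\Psi_2=\Gamma$. For $2\le k\le n$, $\Psi_k$ is nonzero, since it is positive when one item beats all the others and those are tied.

So $\bar h=\lambda\Gamma$ with $\lambda>0$ forces $n\ge2$, $H_2=\lambda$, and $H_k=0$ for $k\ge3$. At the two constant report vectors,
$$h(\pm\mathbf 1)=\lambda\pm H_1 .$$

For $h=h_i$ we have $H_1=D_i(0)=0$. Thus $x_iD_i(x_{-i})>0$ at both constant profiles, for every $i$, and both are equilibria.

For $h=F-F(0)$, the formula shows that one of these equilibria pays at least $F(0)+\lambda$ in total. Truth pays $F(0)+\lambda\gamma\le F(0)+\lambda/3$. This contradicts strong truthfulness. $\blacksquare$

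## 8. Scope

As in [1], each agent's private information is a single comparison, and agents randomize independently. Some such restriction is necessary. A mediator could draw a uniformly random ranking and tell each agent only her own comparison, and no mechanism could distinguish this from a prior in $\mathcal P$. This is the cheap-signal obstruction of Gao, Wright and Leyton-Brown [11].

The payments in Theorem 1 are $\pm1$, but individual realized payments in Theorem 2(a) can be of order $n$. We do not know whether this can be avoided while keeping the same guarantee. We also do not know whether the second statement of Theorem 4(d) holds for payments of every degree.

## References

1. Y. Chen, S. Feng and F.-Y. Yu. Carrot and stick: eliciting comparison data and beyond. NeurIPS 2024. arXiv:2410.23243.
2. Y. Chen, S. Feng, G. Schoenebeck and F.-Y. Yu. Information elicitation by ordinal agreement. arXiv:2611.08366, 2026.
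3. R. Jurca and B. Faltings. Mechanisms for making crowds truthful. *Journal of Artificial Intelligence Research* 34 (2009), 209–253.
4. Y. Kong, G. Schoenebeck and K. Ligett. Putting peer prediction under the micro(economic)scope and making truth-telling focal. arXiv:1603.07319, 2016.
5. A. Dasgupta and A. Ghosh. Crowdsourced judgement elicitation with endogenous proficiency. WWW 2013, 319–330.
6. V. Shnayder, A. Agarwal, R. Frongillo and D. C. Parkes. Informed truthfulness in multi-task peer prediction. EC 2016, 179–196.
7. M. G. Kendall and B. Babington Smith. On the method of paired comparisons. *Biometrika* 31 (1940), 324–345.
8. J. S. Jordan. Three problems in learning mixed-strategy Nash equilibria. *Games and Economic Behavior* 5 (1993), 368–386.
9. F. Harary and C. St. J. A. Nash-Williams. On Eulerian and Hamiltonian graphs and line graphs. *Canadian Mathematical Bulletin* 8 (1965), 701–709.
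10. P. A. Catlin. A reduction method to find spanning Eulerian subgraphs. *Journal of Graph Theory* 12 (1988), 29–44.
11. A. Gao, J. R. Wright and K. Leyton-Brown. Incentivizing evaluation via limited access to ground truth: peer-prediction makes things worse. arXiv:1606.07042, 2016.
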